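\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{ass}[tm]{Assumption}
\newtheorem{rmk}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title[Simpson's quotients and their projectivity]{Simpson's compactification technique without linearization, and the projectivity of its quotients}
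\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the compactification theorem of C.~Simpson, in the form given by M.~A.~de Cataldo and S.~Zhang, to arbitrary $\Gm$-actions on separated algebraic spaces of finite type over a noetherian base, and to good quotients. For normal proper spaces, the construction yields every dense open subset with a proper good quotient. We then give a necessary and sufficient condition for projectivity. For the quotients considered by those authors, it says that the tautological class is a difference of two nef classes. When this class is nef, ampleness on Simpson's compactification can be read off from the fixed locus and the weights there, even if the space is not known to be a scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite[\S11]{Si97}, C.~Simpson compactified the moduli space of flat connections by means of a general theorem on quotients by $\Gm$. M.~A.~de Cataldo and S.~Zhang \cite{dCZ} proved that theorem over a base of arbitrary characteristic, added a sufficient condition for the quotient to be projective, and applied both results to the moduli of $t$-connections on curves. The present paper removes the projectivity and linearization hypotheses from their compactification theorem. It also replaces their projectivity condition by one that is necessary and sufficient.

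The construction goes as follows. Let $X/S$ be a projective scheme with a $\Gm$-action and a linearized ample line bundle. Let $F$ be an open and closed part of the fixed locus such that every orbit ending in $F$ starts in $F$. The orbits that start in $F$ and do not end there form an open set $U$, and the theorem says that $Q=U/\Gm$ is proper over $S$. In general $U$ is not a stable locus in the sense of Geometric Invariant Theory, and Simpson left open whether $Q$ is projective. In \cite[Thm.~2.8]{dCZ}, projectivity is deduced from a map to a second quotient of the same kind which is already known to be projective.

Our first result is the Compactification Theorem \ref{cpt}, stated in \S\ref{s:cpt} and proved in \S\ref{p:cpt}. Here $X$ is any separated algebraic space of finite type over a noetherian scheme. Only $F$ is required to be proper, no line bundle is needed, and $U$ may contain fixed points. The theorem includes a converse.

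The results on projectivity are stated in \S\ref{s:proj} and proved in \S\ref{p:proj}. The quotient $Q$ above carries a tautological $\QQ$-line bundle $\xi$. For the quotients of \cite{Si97,dCZ}, the Projectivity Theorem \ref{proj} says that
\[
Q \text{ is projective over } S\quad\Longleftrightarrow\quad \xi \text{ is a difference of two relatively nef classes.}
\]
In fact the given line bundle need only be ample on $F$, with weights that increase along the orbits joining points of $F$. The Ampleness Theorem \ref{cone} determines the ample classes on Simpson's compactification when $\xi$ is nef. Both theorems rest on Proposition \ref{big}, which produces a big class on every subvariety of $Q$ from data on the fixed locus.

As an application, stated in \S\ref{s:hod} and proved in \S\ref{p:hod}, we find the exact multiple of the boundary that must be added to the theta bundle to make it ample on the completed Hodge moduli space. The answer is the same in every characteristic.

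Over a field, the open subsets of a normal complete variety that have a proper quotient by $\Gm$ are classified by work of A.~Bia\l ynicki-Birula with A.~J.~Sommese \cite{BBSo} and with J.~\'Swi\k{e}cicka \cite{BBSw}, of D.~Gross \cite{Gr}, and of X.~Zhang \cite{Zh}. J.~Heinloth and X.~Zhang \cite{HZ} treat tori of higher rank acting on smooth projective varieties; we consider only $\Gm$. Our approach to projectivity is modeled on that of J.~Koll\'ar \cite{Ko}. Remarks \ref{cmp1}, \ref{cmp2} and \ref{cmp3} give precise comparisons.

The Appendix \S\ref{appdx} shows that the evident stronger statements are false. The quotient need not be projective when $X$ is smooth and projective. Without a linearization, it need not even be a scheme.

\section{Statement of the main results}

\subsection{Compactification results}\label{s:cpt}

\begin{ass}[\bf Setup]\label{setup}
Let $S$ be a noetherian scheme. A \emph{space} is an algebraic space that is separated and of finite type over $S$. Let $X$ be a space with an action of $\Gm=\mathbb G_{m,S}$.
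\end{ass}

Unless we say otherwise, points take values in fields, and the words proper, projective, ample and nef are meant relative to $S$. Projective means proper with an ample line bundle. Nef means of nonnegative degree on every complete curve in a geometric fiber.

\smallskip
{\bf Limits and fixed points.}
Let $V\subset X$ be the closed set of fixed points, with its reduced structure. We write $x_0=\lim_{t\to0}tx$ and $x_\infty=\lim_{t\to\infty}tx$ when these limits exist. For $F\subset V$, set
\[
Z(F)=\{x: x_0\text{ exists and lies in }F\},\qquad
Y(F)=\{x: x_\infty\text{ exists and lies in }F\}.
\]

\begin{definition}[\bf Admissible sets and pairs]\label{adm}
A subset $F\subset V$ is \emph{admissible} if it is open and closed in $V$, it is proper, and $Y(F)\subset Z(F)$. Two admissible sets $F\subset F'$ form an \emph{admissible pair} if every point with both limits in $F'\setminus F$ is fixed. We then set
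\[
U(F,F')=Z(F')\setminus Y(F).
\]
We call $X$ \emph{semiproper} if $V$ is proper and $Z(V)=X$. In that case $V$ is admissible, and $Y(V)$ is called the \emph{core} of $X$.
\end{definition}

Proper spaces are semiproper, and so are the semiprojective varieties of \cite{HRV}. The fixed locus of $U(F,F')$ is $F'\setminus F$. A \emph{good quotient} is an invariant affine morphism $U=\Spec_Q\cA\to Q$ such that the graded algebra $\cA=\bigoplus_{i\in\ZZ}\cA_i$ has $\cA_0=\cO_Q$. Here $f\in \cA_i$ means that $f(tx)=t^if(x)$. Good quotients are stable under arbitrary base change on $Q$.

\begin{tm}[\bf Compactification Theorem]\label{cpt}
Let $X/S$ be as in Assumption \ref{setup}.
\begin{enumerate}
\item If $F$ is admissible, then $Z(F)$ is open, and $Y(F)$ is closed and proper.
\item If $F\subset F'$ is an admissible pair, then $U=U(F,F')$ has a good quotient $Q=Q(F,F')$, which is a proper space. If $F=F'$, then $Q$ is a universal geometric quotient and the stack $[U/\Gm]$ is proper. If $U$ has a linearized ample line bundle, then $Q$ is a scheme.
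\item Conversely, let $X$ be normal and semiproper. Then every dense invariant open subspace with a proper good quotient is of the form $U(F,F')$ for an admissible pair.
\end{enumerate}
\end{tm}

{\bf Simpson's compactification.}
Let $X$ be semiproper, and put $U=U(V,V)$ and $Q=Q(V,V)$. The space $X\times\A^1$, with the action $t(x,y)=(tx,ty)$, is semiproper with core $Y(V)\times0$. Hence
\begin{equation}\label{bar}
\ov X:=\big((X\times\A^1)\setminus(Y(V)\times 0)\big)/\Gm=X\sqcup Q
\end{equation}
is a proper space. It contains $X=\{y\neq0\}$ as a dense open subspace, and the action on $X$ extends to it.

\begin{rmk}[\bf Comparison of Theorem \ref{cpt} with \cite{Si97,dCZ}]\label{cmp1}
The Compactification Theorem I \cite[Thm.~2.6]{dCZ} is the case where $X$ is projective with a linearized ample line bundle and $F=F'=V_+$. The Compactification Theorem II \cite[Thm.~2.7]{dCZ} is the case where $X$ is semiproper with such a bundle and $F=F'=V$. The idea of degenerating an orbit to a chain of orbits is Simpson's. Lemma \ref{chain} is a version of the surfaces of \cite[\S3.2]{dCZ} which does not require a proper target.

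It is asked in \cite[Rmk.~2.11]{dCZ} whether the morphism $U\to U'$ of \cite[Thm.~2.8]{dCZ} is always proper. It is, being a base change of the morphism of proper stacks $[U/\Gm]\to[U'/\Gm]$.
\end{rmk}

\begin{rmk}[\bf Comparison of Theorem \ref{cpt} with \cite{BBSo,BBSw,Zh}]\label{cmp2}
The sets $U(F,F')$ are the analogues of the semi-sectional sets of \cite{BBSw}, which are not treated in \cite{dCZ}. For a normal proper variety over a field, the characterization given by (2) and (3) is due to the authors cited in the Introduction; in that generality it is the Main Theorem of \cite{Zh}. We follow \cite{Zh} in using the existence criterion of \cite{AHLH}. The idea of splitting $X\setminus U$ into two closed pieces in order to prove the converse is from \cite{BBSo}. It is carried out in \cite{Zh} with intersection cohomology, and here with Zariski's connectedness theorem.
\end{rmk}

\subsection{Projectivity results}\label{s:proj}$\;$

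{\bf Weights and the tautological class.}
We write line bundles additively. If $L$ is linearized and $p$ is a fixed point, then $t$ acts on the fiber $L_p$ by $t^{-w_L(p)}$ for an integer $w_L(p)$. The function $w_L$ is locally constant on the fixed locus. If $x$ has both limits, then the pullback of $L$ along the completed orbit map $\PP^1\to X$ has degree
\begin{equation}\label{deg}
w_L(x_\infty)-w_L(x_0).
\end{equation}
Let $\xi$ be the trivial line bundle on whose fibers $t$ acts as multiplication by $t$. The invariant sections of $i\xi$ are the homogeneous functions of degree $i$.

The finite stabilizers on $U(F,F')$ have bounded order. So, by \cite[Thm.~10.3]{Al13}, a linearized line bundle of weight zero on $F'\setminus F$ descends to a $\QQ$-line bundle on $Q=Q(F,F')$, which we denote by the same letter. In particular $\xi$ descends to
\[
Q_+:=Q(F',F')=\Proj_Q\cA_{\ge0}\qquad\text{and}\qquad Q_-:=Q(F,F)=\Proj_Q\cA_{\le0}.
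\]
These equalities hold because $U(F',F')$, resp.\ $U(F,F)$, consists of the points of $U$ with no $\infty$-limit, resp.\ no $0$-limit, in $U$. The class $\pm\xi$ is relatively ample for $Q_\pm\to Q$. If $F=F'$, then $Q_\pm=Q$.

\begin{definition}[\bf Positive line bundles]\label{pos}
Let $F$ be admissible. A linearized line bundle $L$ on $Z(F)$ is \emph{positive} if $L|_F$ is ample and $w_L(x_0)<w_L(x_\infty)$ for every $x\in Y(F)\setminus F$.
\end{definition}

By (\ref{deg}), a linearized line bundle that is ample on $Y(F)$ is positive.

\begin{tm}[\bf Projectivity Theorem]\label{proj}
Let $F\subset F'$ be an admissible pair, and let $L$ be a positive line bundle on $Z(F')$ of weight zero on $F'\setminus F$. Then $Q=Q(F,F')$ is projective if and only if
\begin{itemize}
\item[$(\ast)$] there is a nef $\QQ$-line bundle $N$ on $Q$ such that $N+\xi$ is nef on $Q_+$ and $N-\xi$ is nef on $Q_-$.
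\end{itemize}
In that case $L+cN$ is ample for every rational $c>\max_{F'}|w_L|$.

In particular, if $F=F'$, then $Q$ is projective if and only if $\xi$ is a difference of two nef $\QQ$-line bundles.

These assertions remain true if projectivity, ampleness and nefness on $Q$ and $Q_\pm$ are taken relative to an arbitrary morphism of spaces $Q\to S'$.
\end{tm}

\begin{tm}[\bf Ampleness Theorem]\label{cone}
Let $X$ be semiproper, let $U$, $Q$ and $\ov X$ be as in (\ref{bar}), and assume that $\xi$ is nef on $Q$. Let $L$ be any linearized line bundle on $X$; pull it back to $X\times\A^1$ and descend it to $\ov X$. For $c\in\QQ$, the following are equivalent:
\begin{enumerate}
\item $L+c\xi$ is ample on $\ov X$;
\item $L$ is positive, and $c>w_L(u_0)$ for all $u\in U$.
\end{enumerate}
In particular, if $L$ is ample on the core, then $L$ is ample on $X$, and $Q$ and $\ov X$ are projective schemes.
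\end{tm}

The coordinate $y$ is a section of $\xi$ on $\ov X$ that vanishes exactly along $Q$. Thus $\xi$ is the class of the boundary. If $X$ is a normal variety over an algebraically closed field, then every line bundle on $X$ has a linearizable multiple, and $Q$ is irreducible or empty. So in that case Theorem \ref{cone} describes the whole ample cone of $\ov X$.

\begin{rmk}[\bf Comparison of Theorems \ref{proj} and \ref{cone} with \cite{dC,dCZ,Ko}]\label{cmp3}
A positive $L$ exists in the settings of \cite{Si97,dCZ}, where moreover $F=F'$. In \cite[Prop.~3.2.2]{dC} and \cite[Thm.~2.8]{dCZ} one is also given a morphism of quotients $Q\to Q'$, under which $\xi$ pulls back to $\xi$. Theorem \ref{proj}, with $S'=Q'$ and $N=0$, shows that this morphism is projective. If $Q'$ is projective, then $\xi$ is a difference of ample classes on $Q'$, so $Q$ is projective. This recovers the projectivity statements of those papers.

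The method of proving that a class is big on every subvariety, and then using the Nakai--Moishezon criterion, is that of Koll\'ar's Ampleness Lemma \cite[Lemma~3.9]{Ko}; see \cite{BES} for good moduli spaces. When $L$ is ample on $U$ and $F=F'$, the sufficiency of $(\ast)$ is a variant of that lemma. In our setting $L$ need not be ample on $X$, and no map from $U$ to a projective space is given.
\end{rmk}

\subsection{An application in Non Abelian Hodge Theory}\label{s:hod}$\;$

{\bf The completed Hodge moduli space.}
Let $B$ be a noetherian scheme and $C/B$ a smooth projective family of geometrically connected curves of genus $g\ge2$. Let $M_{Hod}\to\A^1_B$ be the moduli space of semistable $t$-connections of rank $r$ and degree $d$ \cite{La14,La21}. Let $X$ be its base change along $\A^2_B\to\A^1_B$, $(z,y)\mapsto zy$. The group $\Gm$ scales $y$ and the connection. By \cite[\S4.2]{dCZ}, $X$ is semiproper over the line $S=\A^1_B$ with coordinate $z$. The completion defined there is $\ov{M_{Hod}}=Q(V,V)$. Its fiber over $z=1$ is Simpson's $\ov{M_{dR}}$, and its boundary is the zero locus of the section $y$ of $\xi$.

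\smallskip
{\bf The theta bundle.}
Let $E$ be the underlying vector bundle, $\lambda$ the determinant of cohomology, and $\chi_n=\chi(E(n))$. The construction of the moduli space by Geometric Invariant Theory \cite[\S4]{Si94}, \cite[Thm.~1.1]{La21} provides, for $m\gg n\gg0$, the ample $\QQ$-line bundle
\begin{equation}\label{theta}
\Theta=\frac{\chi_n\,\lambda(E(m))-\chi_m\,\lambda(E(n))}{\chi_m-\chi_n}
\end{equation}
on $M_{Hod}$. It is canonically linearized, because the action does not change $E$.

\begin{tm}[\bf The ample range on $\ov{M_{Hod}}$]\label{hod}
Write $d=qr+e$ with $0\le e<r$, and put
\[
c_0=\frac{(g-1)\,r(r^2-1)}{6}-\frac{e(r-e)}{2}.
\]
If $c>c_0$, then $\Theta+c\xi$ is ample on $\ov{M_{Hod}}$ over $\A^1_B$. If $c\le c_0$, then it is ample on no geometric fiber.
\end{tm}

This is a sharp form of \cite[Thm.~2.13]{dCZ}. The proof does not use the Hodge--Hitchin morphism, which is available only in positive characteristic.

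\section{Proof of the Compactification Theorem \ref{cpt}}\label{p:cpt}

In \S\ref{prep} we collect the tools, and in \S\ref{surf} we describe how an orbit degenerates. Items (1), (2) and (3) of the theorem are proved in \S\ref{item1}, \S\ref{item2} and \S\ref{item3}.

\subsection{Preparatory results}\label{prep}
Throughout, $R$ is a discrete valuation ring over $S$, with uniformizer $\pi$ and fraction field $K$. Since we work with noetherian spaces, valuative criteria may be tested on such rings, and up to finite extension \cite[\S7]{LMB}. We use the following two theorems.

\smallskip
{\bf Flattening} \cite[I, 5.7.9--5.7.11]{RG}. Let $\Gamma\to T$ be a separated morphism of finite type from an algebraic space to a noetherian scheme, which is an isomorphism over an open set $T^\circ$. Then there is a blow-up $T'\to T$, with center disjoint from $T^\circ$, such that the strict transform of $\Gamma$ maps to $T'$ by an open immersion.

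\smallskip
{\bf Existence of moduli spaces} \cite[Thm.~5.4]{AHLH}. Let $\mathcal U$ be an algebraic stack of finite type over $S$, with affine diagonal and linearly reductive stabilizers. For each $R$, consider the two $\Gm$-surfaces
\begin{equation}\label{test}
T=\Spec R[s],\qquad T=\Spec R[s,s']/(ss'-\pi),\qquad \deg s=1,\ \deg s'=-1,
\end{equation}
and let $o\in T$ be the closed fixed point. Assume that every $S$-morphism $[(T\setminus o)/\Gm]\to\mathcal U$ extends to $[T/\Gm]$. (The extension is unique, as the diagonal is affine. These two conditions are $\Theta$-reductivity and S-completeness.) Then $\mathcal U$ has a separated good moduli space. This space is proper if $\mathcal U$ satisfies the existence part of the valuative criterion.

\begin{lemma}[\bf Contraction]\label{contr}
Let $\rho:T'\to T$ be a proper surjective morphism of integral noetherian $S$-schemes, with $T$ normal. Let $\psi:T\dashrightarrow X$ be a rational $S$-map such that $\psi\circ\rho$ extends to a morphism $\phi:T'\to X$. If every fiber of $\rho$ has finite image in $T\times_SX$, then $\psi$ is a morphism.
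\end{lemma}

\begin{proof}
The image of $(\rho,\phi)$ is the closure of the graph of $\psi$. It is proper, quasi-finite and birational over $T$, hence isomorphic to $T$.
\end{proof}

\subsection{The surfaces $\Sigma$}\label{surf}
Let $t$ be the coordinate of $\mathbb G_{m,K}$, and put $\tau_a=\pi^at$ for $a\in\ZZ$. For $n\ge1$, let $\Sigma=\Sigma_n$ be the closure of $\mathbb G_{m,K}$ in $(\PP^1_R)^{2n+1}$, embedded by $(\tau_a)_{|a|\le n}$. It is covered by the spectra of the rings
\begin{equation}\label{charts}
R[\tau_{-n}],\qquad R[\tau_a^{-1},\tau_{a+1}]\cong R[u,v]/(uv-\pi)\quad(-n\le a<n),\qquad R[\tau_n^{-1}].
\end{equation}
Thus $\Sigma$ is regular, its generic fiber is $\PP^1_K$, and its closed fiber is a reduced chain of projective lines. This chain consists of fixed points $p_{-n-1},\dots,p_n$ and of orbits $O_{-n},\dots,O_n$. The orbit $O_a$ has coordinate $\tau_a$, its $0$-limit is $p_{a-1}$, and its $\infty$-limit is $p_a$. The sections $t=0$, $t=\pi^{-a}$ and $t=\infty$ meet the closed fiber in $p_{-n-1}$, in $O_a$ and in $p_n$, respectively.

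\begin{lemma}[\bf Degeneration of an orbit]\label{chain}
Let $x\in X(K)$. After replacing $R$ by $R[\pi^{1/m}]$ for a suitable $m$, the following holds for all $n\gg0$. There is an invariant open subscheme $\Sigma^\circ\subset\Sigma$, containing $\mathbb G_{m,K}$, on which $t\mapsto tx$ extends to a \emph{proper} equivariant morphism $\phi:\Sigma^\circ\to X_R$.
\end{lemma}

\begin{proof}
Apply flattening to the closure in $\PP^1_R\times_RX_R$ of the graph of $t\mapsto tx$. Let $I\subset\cO_{\PP^1_R}$ be the ideal that is blown up. On the two standard charts, $I$ is generated by finitely many Laurent polynomials $\sum c_jt^j$. Choose $m$ divisible by all nonzero differences of the exponents that occur, and extend $R$. The ratio of two of the monomials $c_jt^j$ with different exponents is now a unit of $R$ times a nonzero power of some $\tau_a$. Take $n$ at least as large as all these $|a|$.

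At each point $p_b$, either $\tau_a$ or $\tau_a^{-1}$ is regular and vanishes. So in the local ring of $\Sigma$ at $p_b$ the monomials are totally ordered by divisibility, and each generator of $I$ is a unit times one of its monomials. Hence $I\cO_\Sigma$ is invertible on a neighborhood $O$ of the points $p_b$, and $O$ maps to the blow-up of $I$.

Let $\Sigma^\circ$ be the closure of the graph in $\Sigma\times_RX_R$. It is invariant, and proper over $X_R$. The pullback to $O$ of the strict transform is open in $O$ and closed in $O\times_RX_R$, so it coincides with the part of $\Sigma^\circ$ over $O$. The largest open subset of $\Sigma$ over which $\Sigma^\circ\to\Sigma$ is an open immersion is invariant, and we have shown that it contains every $p_b$. It is therefore all of $\Sigma$.
\end{proof}

From now on we make the extension of Lemma \ref{chain} whenever we use $\Sigma$, and $\pi$ denotes the new uniformizer. For an admissible set $F$, define
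\[
J(F)=\{a: p_a\in\Sigma^\circ\text{ and }\phi(p_a)\in F\}\subset\{-n-1,\dots,n\}.
\]

\begin{lemma}[\bf Admissible sets along the chain]\label{J}
Let $F$ be admissible and $|a|\le n$.
\begin{enumerate}
\item The point $\pi^{-a}x$ extends to an $R$-point with closed point in $Z(F)$ if and only if $a-1\in J(F)$. It extends to one with closed point in $Y(F)$ if and only if $a\in J(F)$.
\item $J(F)$ is an initial segment of $\{-n-1,\dots,n\}$.
\item $x\in Z(F)$ if and only if $J(F)\ne\emptyset$, and $x\in Y(F)$ if and only if $n\in J(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi$ is proper, $\pi^{-a}x$ extends to $R$ if and only if $O_a\subset\Sigma^\circ$. In that case, again by properness, its closed point has a $0$-limit if and only if $p_{a-1}\in\Sigma^\circ$, and the limit is $\phi(p_{a-1})$. Moreover $p_{a-1}\in\Sigma^\circ$ forces $O_a\subset\Sigma^\circ$, because $\Sigma^\circ$ is open and invariant. The same holds for $p_a$ and the $\infty$-limit. This proves (1), and (2) follows from $Y(F)\subset Z(F)$.

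If $x_0\in F(K)$, then $x_0$ extends to $F(R)$, since $F$ is proper. As $\phi$ is proper, the section $t=0$ then lies in $\Sigma^\circ$, and $-n-1\in J(F)$. Conversely, if $-n-1\in J(F)$, then this section lies in $\Sigma^\circ$. It maps into $V$, and hence into $F$, which is open in $V$. The same argument applies to the section $t=\infty$. This proves (3).
\end{proof}

\subsection{Openness of $Z(F)$ and properness of $Y(F)$}\label{item1}
We first show that $Z(F)$ is constructible; the proof for $Y(F)$ is the same. Let $T\to X$ be a morphism from an integral noetherian scheme with generic point $\eta$. It is enough to show that, after shrinking $T$, either all or none of its points lie in $Z(F)$.

If $\eta_0$ exists, the extended orbit map spreads out to $\A^1_T\to X$. Its zero section maps either into $F$ or into $V\setminus F$. Suppose that $\eta_0$ does not exist. The closure in $\A^1_\eta\times_SX$ of the graph of the orbit map is an open subscheme of $\A^1_\eta$, by Zariski's Main Theorem. So the graph is closed. After shrinking $T$, the graph $\mathbb G_{m,T}\to\A^1_T\times_SX$ is a closed immersion, and no point of $T$ has a $0$-limit.

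Now let $x\in X(R)$, and apply Lemma \ref{J} with $a=0$. If the closed point lies in $Z(F)$, then $J(F)\neq\emptyset$, so the generic point lies in $Z(F)$. If the generic point lies in $Y(F)$, then $0\in J(F)$, so the closed point lies in $Y(F)$. Thus $Z(F)$ is open and $Y(F)$ is closed. The same lemma shows that every $K$-point of $Y(F)$ extends to an $R$-point, after extension of $R$. So $Y(F)$ is proper. This proves Theorem \ref{cpt}.(1).

\subsection{Existence and properness of the quotient}\label{item2}
Put $U=U(F,F')$ and $\mathcal U=[U/\Gm]$. This stack has affine diagonal, and its stabilizers are subgroup schemes of $\Gm$. We check the remaining hypotheses of the existence theorem. Write $J=J(F)$ and $J'=J(F')$, so that $J\subset J'$.

\smallskip
{\bf The extension property.}
Let $T$ be as in (\ref{test}), and consider a morphism $[(T\setminus o)/\Gm]\to\mathcal U$. An equivariant line bundle on $T\setminus o$ extends to the regular surface $T$, where it is given by a character, by the graded Nakayama lemma. So our morphism is given by some $\psi:T\setminus o\to U$ with $\psi(t\sigma)=t^k\psi(\sigma)$, for an integer $k$. We must extend $\psi$ to a morphism $T\to U$.

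If $k=0$, then $\psi$ factors through $\Spec R$, and we are done. Otherwise, replace the action on $X$ by its $|k|$-th power, which changes none of our subsets. If $k<0$, also invert the action on $T$. Then $\psi$ is equivariant, and $T$ is the spectrum of one of the rings
\[
\text{(i) } R[t],\qquad \text{(ii) } R[t^{-1}],\qquad \text{(iii) } R[t^{-1},\pi t].
\]
Apply Lemma \ref{chain} to $x=\psi(1)\in U(R)$, with $n\ge m$. The displayed generators become (i) $\tau_0$; (ii) $\tau_0^{-1}$; (iii) $\tau_0^{-1},\tau_m$. Let $T'\subset\Sigma$ be the open set on which they are regular. The morphism $T'\to T$ is proper and surjective. Its only infinite fiber is the one over $o$. This is the part of the chain between $p_b$ and $p_{b'}$, where $(b,b')$ equals
\[
\text{(i) } (-n-1,-1),\qquad \text{(ii) } (0,n),\qquad \text{(iii) } (0,m-1).
\]

We claim that $b\notin J$ and $b'\in J'$. By Lemma \ref{J}, the fact that $x\in U(R)$ gives $-1\in J'$ and $0\notin J$. In case (i), the generic point of $x$ has its $0$-limit in $F'\setminus F$, so $J=\emptyset$. In case (ii), it has its $\infty$-limit in $F'$, so $n\in J'$. In case (iii), we have $\pi^{-m}x\in U(R)$, so $m-1\in J'$. The claim follows.

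Since $J$ and $J'$ are initial segments, all of $b,\dots,b'$ lie in $J'\setminus J$. Hence $T'\subset\Sigma^\circ$. For $b<a\le b'$, the points of $\phi(O_a)$ have both limits in $F'\setminus F$, so they are fixed. Thus $\phi$ contracts the fiber over $o$ to a point of $F'\setminus F\subset U$. By Lemma \ref{contr}, $\psi$ extends as required.

\smallskip
{\bf The valuative criterion.}
Let $x\in U(K)$. Then $J'\neq\emptyset$ and $n\notin J$. Put $a=-n$ if $J=\emptyset$, and $a=1+\max J$ otherwise. Then $a-1\in J'$ and $a\notin J$, so
\begin{equation}\label{transl}
\pi^{-a}x\in U(R).
\end{equation}

Therefore $\mathcal U$ has a proper good moduli space $Q$. As $U\to\mathcal U$ is affine, $U=\Spec_Q\cA\to Q$ is a good quotient.

\smallskip
{\bf The remaining assertions.}
If $F=F'$, then $U$ has no fixed points, so the $\cA_i$ with $i\ne0$ generate the unit ideal. Locally on $Q$, the algebra $\cA$ therefore has a homogeneous unit $f$ of some degree $i>0$. Then $\mathcal U=[\Spec(\cA/(f-1))/\mu_i]$, and $\cA/(f-1)$ is finite over its invariant subalgebra $\cO_Q$. So $\mathcal U\to Q$ is proper, and each geometric fiber of $U\to Q$ is a single orbit.

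If $U$ has a linearized ample line bundle, then it is covered by invariant affine open sets. Given a point of $Q$, choose such a set $U_1$ which contains the closed orbit of the fiber, and hence the whole fiber. The image of $U\setminus U_1$ is closed in $Q$. Its complement is a neighborhood of the given point, and is an open subspace of the affine scheme $\Spec\Gamma(U_1,\cO)^{\Gm}$. So $Q$ is a scheme. This proves Theorem \ref{cpt}.(2).

\subsection{The converse}\label{item3}
Let $U=\Spec_Q\cA$ be a dense invariant open subspace of $X$ with proper good quotient $Q$. Assume first that $X$ is normal and proper. Consider the Rees construction
\[
P=\Proj_Q\bigoplus_{j\ge0}\Big(\bigoplus_{|i|\le j}\cA_i\Big).
\]
The associated graded algebra is $\cA_0\oplus\bigoplus_{j>0}(\cA_j\oplus\cA_{-j})$, and in it $\cA_{>0}\cdot\cA_{<0}=0$. It is finitely generated, because $\cA_{\ge0}$ and $\cA_{\le0}$ are. So $P$ is an equivariant compactification of $U$, with boundary the disjoint union of $P_0=\Proj\cA_{\le0}$ and $P_\infty=\Proj\cA_{\ge0}$. Homogeneous functions of positive degree have no pole at $t=0$ along an orbit. Hence no point of $U$ has its $0$-limit in $P_\infty$. Likewise, none has its $\infty$-limit in $P_0$.

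Let $\Gamma$ be the closure of $U$ in $X\times_SP$. Both of its projections are proper, and both are isomorphisms over $U$. So $\Gamma\setminus U$ is the disjoint union of the preimages of $P_0$ and $P_\infty$. Since $X$ is normal, $\Gamma\to X$ has connected fibers, by Zariski's connectedness theorem. The images $Y_0$ and $Y_\infty$ of the two pieces are therefore disjoint. We obtain
\[
X=Y_0\sqcup U\sqcup Y_\infty,
\]
where $Y_0$ and $Y_\infty$ are closed and invariant, and $u_0\notin Y_\infty$, $u_\infty\notin Y_0$ for all $u\in U$.

The fixed locus $V\cap U$ embeds as a closed subspace of $Q$. So it is proper, and closed in $V$. Hence $F=V\cap Y_0$ and $F'=V\setminus Y_\infty$ are open and closed in $V$. We have
\[
Y(F)=Y_0\subset Z(F),\qquad Y(F')\subset Y_0\cup U=Z(F').
\]
A nonconstant orbit with both limits in $F'\setminus F$ would give a complete curve in a fiber of the affine morphism $U\to Q$. Thus $F\subset F'$ is an admissible pair, and $U=U(F,F')$.

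If $X$ is only semiproper, apply this to the normal proper space $\ov X$ of (\ref{bar}), and let $D=\ov X\setminus X$. The points of $X$ outside the core have their $\infty$-limits in $D$, and the limit map is the quotient map onto $D$. So if $F$ met $D$, then $Y(F)$ would contain a nonempty open set, contrary to the density of $U$. Hence $F\subset X$. As $X$ has all its $0$-limits, $F\subset F'\cap X$ is an admissible pair in $X$, and it defines $U$. This completes the proof of Theorem \ref{cpt}. \qed

\section{Proof of the projectivity results}\label{p:proj}

We recall two tools in \S\ref{prep2}, prove the main proposition in \S\ref{bigness}, and deduce the two theorems in \S\ref{deduce}.

\subsection{Further preparatory results}\label{prep2}
We call a $\QQ$-line bundle on an integral proper algebraic space $W$ over a field \emph{big} if its pullback is big on some, equivalently any, projective variety which maps onto $W$ and is generically finite over it. The sum of a big class and a nef or effective class is big.

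\begin{lemma}[\bf Nakai--Moishezon]\label{NM}
Let $Q\to S'$ be a proper morphism of spaces. A $\QQ$-line bundle that is big on every integral closed subspace of every geometric fiber is ample over $S'$.
\end{lemma}

\begin{proof}
It has positive degree on curves, so it is nef on the fibers. Being nef and big, it has positive top self-intersection on each integral closed subspace of a fiber. By the Nakai--Moishezon criterion for proper algebraic spaces \cite[Thm.~3.11]{Ko}, it is ample on every fiber. So it is relatively ample \cite[Tags 0D3A, 0D3D]{St}.
\end{proof}

{\bf The attractor} \cite[Thm.~1.4.2]{Dr}. Over a field, the functor $X^+$ of equivariant morphisms $\A^1\to X$ is an algebraic space of finite type. Evaluation at $0$ makes it affine over the scheme-theoretic fixed locus $X^0$.

The monoid $\A^1$ acts on $X^+$ and contracts it to $X^0$. So $X^+=\Spec_{X^0}\mathcal B$, where $\mathcal B$ is a finitely generated, nonnegatively graded algebra with $\mathcal B_0=\cO_{X^0}$.

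\smallskip
{\bf Linear families.} Let $F=F'$, and let $j:\A^{n+1}_k\to X$ be equivariant for the scaling action, with $j(\A^{n+1}\setminus0)\subset U$. Equivariant line bundles on $\A^{n+1}_k$ are given by characters. So, along the induced map $\PP^n_k\to Q$, we have
\begin{equation}\label{lin}
\xi=\cO(1),\qquad L=\cO\big(-w_L(j(0))\big).
\end{equation}
In particular this map is finite. For the inverse of the scaling action, both signs in (\ref{lin}) are reversed.

\subsection{Bigness on subvarieties of the quotient}\label{bigness}

\begin{prop}[\bf Bigness from the fixed locus]\label{big}
Let $S=\Spec k$, with $k$ algebraically closed. Let $F$ be admissible and $L$ positive on $Z(F)$. Let $W\subset Q=Q(F,F)$ be an integral closed subspace, and let $x$ be a point of $U=U(F,F)$ over its generic point. Then $L+(w_L(x_0)+\e)\xi$ is big on $W$ for all sufficiently small rational $\e>0$.
\end{prop}

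\begin{proof}
Replace $X$ by $Z(F)$, and $L$ by $L+w_L(x_0)\xi$. Then $V=F$, the bundle $L$ is still positive, and $w_L(x_0)=0$. We may assume that $x\in U(K)$, where $K$ is a finite extension of the function field of $W$.

\smallskip
{\bf Step 1: a big class on a model of $W$.}
Since $L$ is ample on $F$, the space $X^0$ is a projective scheme. So is
\[
P=\Proj_{X^0}\mathcal B=(X^+\setminus X^0)/\Gm,
\]
and its tautological class $\xi_P$ is ample over $X^0$. The point $x$ has a $0$-limit and is not fixed, so it defines a $K$-point of $P$. By Chow's lemma, there is a normal projective variety $T$ with function field $K$ on which the $K$-points of $W$ and $P$ extend to morphisms $T\to W$ and $h:T\to P$. Let $f:T\to X^0$ be the composition of $h$ with the projection.

Evaluation at $1$ maps an open subset of $P$, namely the quotient of the preimage of $U$ in $X^+$, to $Q$. So $T\to W$ factors rationally through $h$, and $h$ is generically finite onto its image. For small $\e>0$, the class $L|_{X^0}+\e\xi_P$ is ample on $P$. Therefore
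\begin{equation}\label{big0}
f^*L+\e\,h^*\xi_P\quad\text{is big on }T.
\end{equation}

{\bf Step 2: two divisors.}
Let $L_T$ and $\xi_T$ be the pullbacks of $L$ and $\xi$ from $Q$. The point $x$ identifies the generic fibers of $L_T$ and $f^*L$ with $L_x$ and $L_{x_0}$. It identifies those of $\xi_T$ and $h^*\xi_P$ with $K$. (Strictly speaking, we work with a fixed divisible multiple of all these bundles.)

The pullback of $L$ along the extended orbit map $\A^1_K\to X$ has weight zero. So it has an invariant trivializing section $s$, unique up to $K^\times$. The rule $s(0)\mapsto s(1)$ is a generic isomorphism from $f^*L$ to $L_T$. The identity of $K$ is one from $h^*\xi_P$ to $\xi_T$. Neither isomorphism changes if we extend $K$ and replace $x$ by a translate. Let $\Delta$ and $\Delta'$ be their $\QQ$-divisors, so that
\begin{equation}\label{DD}
L_T=f^*L+\Delta,\qquad \xi_T=h^*\xi_P+\Delta'.
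\end{equation}

{\bf Step 3: $\Delta$ is effective and its support contains that of $\Delta'$.}
Let $R$ be the local ring of $T$ at a prime divisor. Extending $R$ multiplies the orders of $\Delta$ and $\Delta'$ by a positive integer. So by (\ref{transl}) we may assume that $x\in U(R)$. Apply Lemma \ref{chain} to $x$. By Lemma \ref{J}, we have $J(F)=\{-n-1,\dots,-1\}$. Hence $\Sigma^\circ$ contains the open set $T'=\{\tau_0\ne\infty\}$, which is proper and birational over $\A^1_R$.

Put $w_a=w_L(\phi(p_a))$. Positivity gives
\[
0=w_{-n-1}\le w_{-n}\le\dots\le w_{-1},
\]
and $w_{a-1}=w_a$ only if $\phi$ contracts $O_a$.

Choose for $s$ an invariant generator of $\phi^*L$ on the chart $\Spec R[\tau_{-n}]$. Then $s(0)$ generates $f^*L$ over $R$. View $s$ as a rational section on $T'$, and let $m_a$ be its order along $O_a$. We have $m_{-n}=0$. The order of $\Delta$ is the order of $s(1)$ in $x^*L$, which is $m_0$.

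On the chart (\ref{charts}) centered at $p_a$, the bundle $\phi^*L$ has a homogeneous generator $\sigma$, of degree $w_a$. As $s$ is invariant, $s/\sigma\in K^\times t^{-w_a}$. The function $t$ has order $-a$ along $O_a$ and order $-a-1$ along $O_{a+1}$. Hence $m_{a+1}-m_a=w_a$, and
\[
m_0=w_{-n}+\dots+w_{-1}\ge0.
\]

Suppose that $m_0=0$. Then all the $w_a$ vanish, so $\phi$ contracts $O_a$ for every $a\le-1$. By Lemma \ref{contr}, the orbit map of $x$ extends to $\A^1_R\to X$. In other words, $x$ lifts to an $R$-point of $X^+$. This point misses $X^0$, because $x\in U(R)$. So $x$ trivializes both $\xi_T$ and $h^*\xi_P$ over $R$, and the order of $\Delta'$ is zero. This finishes Step 3.

\smallskip
By Step 3, the divisor $\Delta+\e\Delta'$ is effective for small $\e>0$. By (\ref{big0}) and (\ref{DD}), the class $L_T+\e\xi_T$ is big.
\end{proof}

\subsection{Proof of Theorems \ref{proj} and \ref{cone}}\label{deduce}
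Admissibility, positivity and the quotients are all compatible with base change on $S$. So Proposition \ref{big} applies in each geometric fiber.

\begin{proof}[Proof of Theorem \ref{proj}]
We work relative to $S'$. If $Q$ has an ample line bundle, then a large multiple $N$ of it satisfies $(\ast)$, because $\pm\xi$ is ample on $Q_\pm$ over $Q$.

Conversely, assume $(\ast)$ and let $c>\max_{F'}|w_L|$. Let $W$ be an integral closed subspace of a geometric fiber of $Q\to S'$; it is also closed in a geometric fiber over $S$. By Lemma \ref{NM}, it is enough to show that $L+cN$ is big on $W$.

The fixed locus $F'\setminus F$ embeds as a closed subspace of $Q$. If it contains $W$, then $L$ is ample on $W$ and we are done. Otherwise, $Q_\pm\to Q$ are isomorphisms over the generic point of $W$. Let $W_\pm\subset Q_\pm$ be the strict transforms. Proposition \ref{big}, applied to $F'$ and to $F$, gives a rational number $b$ with $|b|<c$ such that $L+b\xi$ is big on both $W_+$ and $W_-$. Now write
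\[
L+cN=
\begin{cases}
(L+b\xi)+b\,(N-\xi)+(c-b)N&\text{on }W_-,\text{ if }b\ge0,\\
(L+b\xi)+|b|(N+\xi)+(c-|b|)N&\text{on }W_+,\text{ if }b<0.
\end{cases}
\]
In each case the first summand is big and the others are nef.

Finally, let $F=F'$. Condition $(\ast)$ gives $\xi=(N+\xi)-N$. If $\xi=N_1-N_2$ with $N_1,N_2$ nef, then $N=N_1+N_2$ satisfies $(\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Assume (1). The section $y$ trivializes $\xi$ on $X$. So $L$ is ample on $X$, and it is positive by (\ref{deg}). For a geometric point $u$ of $U$, apply (\ref{lin}) to the map $\A^2\to X\times\A^1$, $(t,y)\mapsto(tu,y)$. We obtain a nonconstant map $\PP^1\to\ov X$ on which $L+c\xi$ has degree $c-w_L(u_0)$. This gives (2).

Assume (2). The class $\xi$ is nef on $\ov X$, since it is nef on the zero locus $Q$ of its section $y$. The pullback of $L$ to $X\times\A^1$ is positive. Let $W$ be an integral closed subspace of a geometric fiber of $\ov X$, and let $(x,y)$ lie over its generic point. By Proposition \ref{big}, the class $L+(w_L(x_0)+\e)\xi$ is big on $W$ for small $\e>0$.

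If $x\in U$, we may assume that $w_L(x_0)+\e<c$. Then $L+c\xi$ is big on $W$, because $\xi$ is nef. If $x\notin U$, then $W$ lies in the core, which is closed in $\ov X$ because it is proper. Then $\xi$ is trivial on $W$, and again $L+c\xi$ is big. Lemma \ref{NM} gives (1).

For the last assertion of the theorem, take $c$ larger than the finitely many values of $w_L$.
\end{proof}

\section{The ample range on the completed Hodge moduli space}\label{p:hod}

We prove Theorem \ref{hod}. Fix a geometric point $\Spec k\to B$, and let $\omega$ be the canonical bundle of the curve $C_k$. Let $M_0$ be the fiber of $M_{Hod}$ over $0\in\A^1_k$. Over any value of $z$ in $k$, the boundary of $\ov{M_{Hod}}$ is the quotient by $\Gm$ of the complement of the core in $M_0$. The natural equivariant map $M_{Dol}(C_k)\to M_0$ is finite and bijective, because adequate moduli spaces commute with base change up to a universal homeomorphism \cite[Prop.~5.2.9]{Al14}.

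\subsection{Two lemmata}

\begin{lemma}[\bf Nefness of the boundary]\label{nef}
The class $\xi$ is nef on $\ov{M_{Hod}}$ over $\A^1_B$.
\end{lemma}

\begin{proof}
Because of the section $y$, it is enough to consider curves in the boundary. We may replace $M_0$ by $M_{Dol}(C_k)$. The Hitchin morphism is proper \cite{Ni}, so its zero fiber lies in the core. Its coordinates are homogeneous of positive degree. They define sections of positive multiples of $\xi$ with no common zero on the quotient.
\end{proof}

For $d=0$, the polygon in the next lemma is the oper polygon. K.~Joshi and C.~Pauly \cite[\S5]{JP} proved that it bounds the Harder--Narasimhan polygons of semistable connections.

\begin{lemma}[\bf The largest Harder--Narasimhan polygon]\label{poly}
Let $(E,\theta)$ be a semistable Higgs bundle of rank $r$ and degree $d=qr+e$, with $0\le e<r$. The Harder--Narasimhan polygon $\Pi$ of $E$ satisfies, for $j=0,\dots,r$,
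\[
\Pi(j)\le\Pi_0(j):=(g-1)j(r-j)+qj+\max(0,j-r+e).
\]
\end{lemma}

\begin{proof}
A nonzero proper step $E'$ of the Harder--Narasimhan filtration has slope greater than $d/r$. So the map $E'\to(E/E')\otimes\omega$ induced by $\theta$ is nonzero. Hence, as in \cite{Ni}, consecutive slopes of $\Pi$ differ by at most $2g-2$. Put
\[
H(j)=(g-1)j(r-j)+qj-\Pi(j),\qquad h_j=H(j)-H(j-1).
\]
Then $H(0)=0$, $H(r)=-e$, and $h_1\ge\dots\ge h_r$. If $h_j-h_{j+1}<1$, then $j$ is a vertex of $\Pi$, and so $H(j)\in\ZZ$.

By concavity, it is enough to show that $H(l)\ge0$ for $l=r-e$. Suppose that $H(l)<0$. Then $e>0$, $h_l<0$ and $h_{l+1}>-1$. So $h_l$ and $h_{l+1}$ both lie in $(-1,0)$, and $H(l)$ is an integer $\le-1$. Thus $H(l-1)=H(l)-h_l$ is negative and is not an integer. It follows that $l\ge2$ and $h_{l-1}<0$. But then $h_{l-1}-h_l<1$, so $H(l-1)\in\ZZ$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{hod}}
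We may enlarge $k$ so that $k^\times$ has an element of infinite order. By the eigenspace argument of \cite[Lemma~4.1]{Si92}, a fixed point of $M_0$ is then represented by a semistable Higgs bundle $E=\bigoplus_iE^i$ with $\theta(E^i)\subset E^{i-1}\otimes\omega$. Multiplication by $t^i$ on $E^i$ is an isomorphism $(E,t\theta)\to(E,\theta)$. By (\ref{theta}) and Riemann--Roch, the weight of $\Theta$ at this point is
\begin{equation}\label{wt}
w_\Theta=\sum_i i\Big(\deg E^i-\frac dr\rk E^i\Big)=\sum_i\Big(\deg E^{\ge i}-\frac dr\rk E^{\ge i}\Big).
\end{equation}
If $E^{i-1}=0$, then $E^{\ge i}$ is $\theta$-invariant, and its term in the last sum is $\le0$. The remaining $E^{\ge i}$ have pairwise distinct ranks. Since $\Pi(j)\ge jd/r$ for all $j$, Lemma \ref{poly} gives
\[
w_\Theta\le\sum_{j=1}^{r-1}\Big(\Pi(j)-\frac{jd}r\Big)\le\sum_{j=1}^{r-1}\Big(\Pi_0(j)-\frac{jd}r\Big)=c_0.
\]
Let $c>c_0$. By Lemma \ref{nef} and Theorem \ref{cone}, the class $\Theta+c\xi$ is ample on $\ov X$. So it is ample on the closed subspace $\ov{M_{Hod}}$.

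For the converse, put $\delta_j=\Pi_0(j)-\Pi_0(j-1)$. Each difference $\delta_j-\delta_{j+1}$ is $2g-2$ or $2g-3$. So there are line bundles $L_j$ of degree $\delta_j$ and nonzero maps $L_j\to L_{j+1}\otimes\omega$. They define a Higgs field $\theta$ on $E=\bigoplus L_j$. Its only nonzero invariant subbundles are the $L_j\oplus\dots\oplus L_r$, so it is stable. By (\ref{wt}), it is a fixed point of weight $c_0$.

The map $H^0(\omega)\to M_0$, $\alpha\mapsto(E,\theta+\alpha\cdot\mathrm{id})$, is equivariant for scaling. For $\alpha\ne0$ the Higgs field has nonzero determinant, so the point has no $\infty$-limit. By (\ref{lin}), we obtain a finite map from $\PP^{g-1}$ to the boundary, along which $\Theta+c\xi=(c-c_0)\,\cO(1)$. As $g\ge2$, ampleness forces $c>c_0$. \qed

\section{Appendix: limits of the statements}\label{appdx}

We work over an algebraically closed field of any characteristic.

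\subsection{A quotient that is not projective}\label{ex1}
Quotients of open subsets of $(\PP^1)^n$ are a classical source of such examples (see \cite{BBSo}), and we claim no novelty for this one. It is needed in \S\ref{ex2}.

Let $\Gm$ act diagonally on $X=(\PP^1)^4$. Label a fixed point by the set $I\subset\{1,2,3,4\}$ of its coordinates that equal $\infty$. Let $F$ consist of the subsets of $\{1,2\}$ and the subsets of $\{3,4\}$. It is admissible. The action on $U=U(F,F)$ is free, so $Q$ is a smooth proper threefold. Note that $X$ satisfies the hypotheses of \cite[Thm.~2.6]{dCZ}, and $Z(F)$ those of \cite[Thm.~2.7]{dCZ}.

Consider the four invariant planes, with $(a,b)\in\A^2$,
\[
(\infty,\infty,a,b),\qquad(a,b,\infty,\infty),\qquad(a^{-1},0,b^{-1},0),\qquad(0,a^{-1},0,b^{-1}).
\]
They lie in $U$ away from the origin, and so they define four complete curves $\ell_1,\dots,\ell_4$ in $Q$. Since $X$ is smooth, every line bundle on $Q$ comes from a linearized line bundle $L$ on $X$. The weights of $L$ have the form $w(I)=c+\sum_{i\in I}c_i$. By (\ref{lin}), its degrees on the four curves are
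\[
-w(\{1,2\}),\qquad-w(\{3,4\}),\qquad w(\{1,3\}),\qquad w(\{2,4\}).
\]
These add up to zero. So $\ell_1+\dots+\ell_4$ is numerically trivial, and $Q$ is not projective. Thus $(\ast)$ is not automatic.

\subsection{A projective variety with a quotient that is not a scheme}\label{ex2}
Keep the notation of \S\ref{ex1}. Let $A\subset X$ be the union of the four orbit closures
\[
(\infty,\infty,s,s),\qquad(s,s,\infty,\infty),\qquad(s,0,s,0),\qquad(0,s,0,s),\qquad s\in\PP^1.
\]
The first two meet in a node at $s=\infty$, the last two meet in a node at $s=0$, and there are no other intersections. So $s:A\to\PP^1$ is a finite equivariant morphism, and $\cO(1,1,1,1)|_A\cong s^*\cO(2)$.

Let $X'$ be obtained by pinching $X$ along $s$ \cite[Thm.~5.4]{Fe}. The action descends to $X'$. So does $\cO(1,1,1,1)$, by \cite[Thm.~2.2]{Fe}. As $X\to X'$ is finite and surjective, $X'$ is a projective variety.

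The points of $A$ with $s=0$ lie in $F$, and those with $s=\infty$ do not. So the image of $F$ is admissible in $X'$, and its preimage is $F$. Let $Q'$ be the corresponding quotient. The finite morphism $Q\to Q'$ identifies four points, one on each $\ell_i$. If $Q'$ were a scheme, these points would lie in an affine open subset of $Q$. Its complement would be a divisor which meets every $\ell_i$ and contains none. This contradicts the numerical triviality of $\sum\ell_i$.

This settles the role of the linearization hypothesis discussed in \cite[Rmk.~2.9]{dCZ}. It cannot be dropped if the quotient is to be a scheme. By Theorem \ref{cpt}, it is not needed for existence or properness.

\subsection{The other hypotheses}
Normality is needed in Theorem \ref{cpt}.(3). The open orbit in a nodal cubic has a proper quotient, but every $U(F,F')$ in that curve is empty.

The line bundle $L$ is needed in Theorem \ref{proj}. For any proper space $Q$, the semiproper space $Q\times\A^1$ has quotient $Q$, with $\xi=0$.

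Nefness is needed in Theorem \ref{cone}, since $\xi$ is nef as soon as $L+c\xi$ is ample for all large $c$. Without it, even the passage from the core to $X$ fails. Let $\Gm$ act on $\PP^2$ with weights $0,1,2$. Blow up the point $[0:0:1]$, and let $X$ be the complement of the $\infty$-limit of a general point of the exceptional curve. Then $X$ is semiproper. Its core maps finitely to $\PP^2$, so the pullback $L$ of $\cO(1)$ is ample on the core. But sections of multiples of $L$ extend over the missing point, so they do not separate the points of the exceptional curve. Hence $L$ is not ample on $X$.

\end{document}
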